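\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\def\R{{\mathbb R}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\lam{\lambda}
\def\vp{\varphi}
\def\ve{\varepsilon}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dist}{dist}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal rate of convergence in nonlocal shape optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 49Q10, 35P15}
\keywords{Fractional Laplacian, shape optimization, nonlocal-to-local limit}

\begin{abstract}
We study the limit $s\uparrow1$ of volume constrained shape optimization problems for the fractional Laplacian, in a Lipschitz box or in the whole space. For every nondecreasing, locally Lipschitz function of finitely many eigenvalues, we prove that the minimal values converge at the rate $1-s$, and this rate is optimal. The proof rests on a comparison of fractional and classical resolvents which is uniform over all sets of bounded measure. We also find the exact first order term for sums of eigenvalues in a box, and we prove convergence of the optimal sets without enlarging them.
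\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the problems
\begin{equation}\label{min}
m(s)=\inf\{F_s(A)\colon A\subset\Omega,\ |A|\le c\},\qquad 0<s\le1,
\end{equation}
where the cost $F_s$ depends on $A$ through the Dirichlet problem for $(-\Delta)^s$. The model case is a nondecreasing function $\Phi(\lam_1^s(A),\dots,\lam_k^s(A))$ of the eigenvalues. We ask how well the classical problem, $s=1$, approximates the nonlocal ones.

For $s=1$, minimizers were obtained by Buttazzo and Dal Maso \cite{BDM} for bounded $\Omega$, and by Bucur \cite{B12} and Mazzoleni and Pratelli \cite{MP} for spectral costs in $\R^n$.

The closest work to ours is that of Fern\'andez Bonder, Ritorto and Salort \cite{FRS}. They proved existence for $s<1$ and bounded $\Omega$. Assuming a liminf inequality, and that $F_s(A)\to F_1(A)$ for every quasi open $A$, they also showed that $m(s)\to m(1)$ and that suitable \emph{supersets} of the minimizers subconverge to a classical minimizer \cite[Theorem 2.8]{FRS}. Their method was extended to partitions in \cite{Ri} and to the fractional $p$-Laplacian in \cite{CD}. It is based on compactness and gives no rate.

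In $\R^n$ a fractional minimizer need not exist, as Brasco and Parini \cite{BP} showed for $\lam_2^s$. Parini and Salort \cite{PS} proved an alternative between existence and splitting. Zahl \cite{Z} minimized $\lam_k^s(A)+|A|$ among sets lying in $k$ copies of $\R^n$ and studied their regularity. For sums of eigenvalues, see Tortone \cite{To}.

On a \emph{fixed regular} domain, convergence of the eigenvalues is proved in \cite{BPS}, and rates for the Poisson problem in \cite{BdT,JSW}. These results do not apply to \eqref{min}. The optimal sets vary with $s$, no uniform regularity is known for a general cost, and on an arbitrary open set the eigenvalues may fail to converge at all (see Section \ref{sec.ex}).

\medskip

Our main result is the estimate
$$
|m(s)-m(1)|\le C(1-s)
$$
for every nondecreasing, locally Lipschitz $\Phi$, both in a box and in $\R^n$. The rate cannot be improved. We need no regularity of the competitors, no simplicity of eigenvalues, no strict monotonicity or coercivity of $\Phi$, and no convergence hypothesis on the costs. Under natural strict monotonicity conditions, we also show that the optimal sets themselves converge.

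Mollifying the fractional solutions leads to an error of order $(1-s)|\log(1-s)|$. To remove the logarithm, we add to the set a portion of measure $O(1-s)$, chosen independently of the right hand side. We then prove that the energy gained in this way controls an $H^{1+\alpha}$ norm of the new solution (Proposition \ref{prop.reg}), so that the gain pays for the high frequencies.

Several ingredients are borrowed. The enlargement is a smoothed partial balayage \cite{GS}. The estimate of resolvents by torsion functions is a variant of one by Bucur \cite{B00}. Replacing an arbitrary set by a better one is the principle of the surgery results in \cite{MP,BM}. Proposition \ref{prop.reg} combines the classical ground state representation with Bochner's identity. It is an integral counterpart of the gradient bounds by the boundary slope used in free boundary problems, for instance in \cite{KL}.

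\section{Setting of the problem}

\subsection{Preliminaries and notation}

Throughout, $\Omega$ is either $\R^n$ or a \emph{box}, that is, a bounded connected open set with Lipschitz boundary. We fix $0<c<|\Omega|$. Functions are extended by zero, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\R^n)$. For $0<s\le1$ let
$$
\E_s(u)=\int_{\R^n}|\xi|^{2s}|\hat u(\xi)|^2\,d\xi
$$
be the quadratic form of $(-\Delta)^s$, so that $\E_1(u)=\|\nabla u\|_2^2$.

Let $\cp_s$ be the capacity associated with $\|u\|_2^2+\E_s(u)$. A set is \emph{$s$-quasi open} if it becomes open after adding open sets of arbitrarily small capacity. Sobolev functions are identified with their quasi continuous representatives, and $H^s_0(A)$ consists of the $u\in H^s(\R^n)$ which vanish quasi everywhere outside $A$; see \cite{AH} and \cite[Section 2]{PS}. For a box, $u\in H^s_0(\Omega)$ as soon as $u\in H^s(\R^n)$ vanishes a.e. outside $\Omega$.

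The infimum in \eqref{min} is taken over the class $\A_s^c(\Omega)$ of $s$-quasi open subsets of $\Omega$ of measure at most $c$. We have $\A_1^c(\Omega)\subset\A_s^c(\Omega)$, and $H^1_0(A)\subset H^s_0(A)$.

If $|A|\le c$ and $u\in H^s_0(A)$, then $|\hat u|^2\le(2\pi)^{-n}c\|u\|_2^2$. Hence half of the mass of $|\hat u|^2$ lies outside a fixed ball, and
\begin{equation}\label{poincare}
\E_s(u)\ge\lam_*\|u\|_2^2,\qquad \lam_*=\lam_*(n,c)>0.
\end{equation}
The embedding $H_0^s(A)\subset L^2(\R^n)$ is compact \cite[Section 2]{PS}. The \emph{resolvent} $R_A^s$ maps $f\in L^2(\R^n)$ to the weak solution in $H^s_0(A)$ of $(-\Delta)^su=f$ in $A$. It satisfies
\begin{equation}\label{resolvent}
\langle R_A^sf,f\rangle=\max\{2\langle f,u\rangle-\E_s(u)\colon u\in H_0^s(A)\}.
\end{equation}

We write $S\le T$ for the order of quadratic forms, and $\mu_j(T)$ for the $j$-th largest eigenvalue of a nonnegative compact operator $T$. Thus $\lam_j^s(A)=1/\mu_j(R_A^s)$, and $S\le T+\eta I$ implies $\mu_j(S)\le\mu_j(T)+\eta$.

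H\"older's inequality gives
\begin{equation}\label{holder}
\E_s(u)\le\E_1(u)^s\|u\|_2^{2(1-s)}\le\E_1(u)+(1-s)\|u\|_2^2.
\end{equation}
By the min--max principle we recover the known bound (see \cite{CS})
\begin{equation}\label{chensong}
\lam_j^s(A)\le\lam_j^1(A)^s\le\lam_j^1(A)+(1-s),\qquad A\in\A_1^c(\Omega).
\end{equation}

\subsection{Statements of the main results}

Our first theorem involves no cost functional.

\begin{teo}\label{teo.comp}
There is a constant $C=C(n,c,\Omega)$ such that the following holds for all $0<s<1$.
\begin{enumerate}
\item[(i)] For every $A\in\A_1^c(\Omega)$, we have $R_A^1\le R_A^s+C(1-s)I$.
\item[(ii)] For every $A\in\A_s^c(\Omega)$ there is a bounded open set $A^*\subset\Omega$ with
$$
|A^*|\le|A|,\qquad|A^*\setminus A|\le C(1-s),\qquad R_A^s\le R^1_{A^*}+C(1-s)I.
$$
\end{enumerate}
\end{teo}

We consider two kinds of costs. A \emph{resolvent cost} is $F_s(A)=\F(R_A^s)$, where $\F$ is a real function on the nonnegative compact operators of $L^2(\R^n)$ and, for some modulus of continuity $\omega$,
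$$
S\le T+\eta I,\quad\eta\ge0\qquad\text{implies}\qquad\F(T)\le\F(S)+\omega(\eta).
$$
A \emph{spectral cost} is $F_s(A)=\Phi(\lam_1^s(A),\dots,\lam_k^s(A))$, where $\Phi\colon(0,\infty)^k\to\R$ is continuous and nondecreasing in each variable. In this case only sets of positive measure are admitted.

\begin{teo}\label{teo.rate}
Let $0<s<1$.
\begin{enumerate}
\item[(i)] For a resolvent cost, $|m(s)-m(1)|\le\omega(C(1-s))$, with the constant $C$ of Theorem \ref{teo.comp}.
\item[(ii)] For a spectral cost, $m(s)\to m(1)$ as $s\uparrow1$. If $\Phi$ is locally Lipschitz, then
$$
|m(s)-m(1)|\le C(1-s),\qquad C=C(n,c,\Omega,\Phi).
$$
\item[(iii)] The rate is optimal: if $F_s=\lam_k^s$ and $m(1)>1$, then
$$
m(1)-m(s)\ge(1-s)\log m(1).
$$
\end{enumerate}
\end{teo}

For any $k$, the condition $m(1)>1$ holds when $c$ is small, by the Faber--Krahn inequality.

For sums of eigenvalues we can identify the first order term. Let $\mathcal O$ be the set of $L^2$-orthonormal systems $u=(u_1,\dots,u_k)$ in $H^1_0(\Omega)$ such that $|\{u\ne0\}|\le c$ and $\sum_j\E_1(u_j)=m(1)$. Put
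$$
L(u)=\sum_{j=1}^k\int_{\R^n}|\xi|^2\log(|\xi|^2)\,|\hat u_j|^2\,d\xi.
$$

\begin{teo}\label{teo.sum}
Let $\Omega$ be a box and $F_s=\lam_1^s+\dots+\lam_k^s$. Then
$$
\lim_{s\uparrow1}\frac{m(1)-m(s)}{1-s}=\max_{\mathcal O}L<\infty.
$$
Moreover, every $L^2$ limit point, as $s\uparrow1$, of the first $k$ orthonormal eigenfunctions of minimizers of \eqref{min} maximizes $L$ on $\mathcal O$.
\end{teo}

We turn to the optimal sets. Some strictness is needed, since for a constant cost every set is optimal. We use the conditions
\begin{enumerate}
\item[($\Phi_1$)] $\Phi(t)<\Phi(t')$ whenever $t_j<t_j'$ for all $j$;
\item[($\Phi_2$)] $\Phi$ is strictly increasing in each variable.
\end{enumerate}
A sequence $A_i\in\A_{s_i}^c(\Omega)$ is called \emph{almost optimal} if $F_{s_i}(A_i)-m(s_i)\to0$.

\begin{teo}\label{teo.box}
Let $\Omega$ be a box and consider a spectral cost satisfying {\rm($\Phi_1$)}. Let $s_i\uparrow1$ and let $\{A_i\}$ be almost optimal. Then there is a minimizer $A$ for $s=1$ such that, along a subsequence, $|A_i\triangle A|\to0$.

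If {\rm($\Phi_2$)} holds, then $A$ can be chosen so that also $R_{A_i}^{s_i}\to R_A^1$ in operator norm. In particular, the torsion functions converge in $L^2(\Omega)$, that is, the sets $A_i$ themselves $\gamma$-converge to $A$ in the sense of \cite{FRS}.
\end{teo}

In the whole space we allow components at infinite distance, following \cite{Z}.

\begin{defi}
A \emph{generalized set} is a finite family $\mathbf A=(A^1,\dots,A^N)$ of $s$-quasi open sets of positive finite measure. Its measure is $|\mathbf A|=\sum_l|A^l|$. Its eigenvalues $\lam_j^s(\mathbf A)$ are those of all the $A^l$, arranged in increasing order with multiplicity.
\end{defi}

\begin{teo}\label{teo.space}
Let $\Omega=\R^n$ and consider a spectral cost. For every $0<s\le1$, $m(s)$ is the minimum of $F_s$ over the generalized sets of measure at most $c$, and it is attained with $N\le k$.

Assume {\rm($\Phi_1$)}, and let $\{A_i\}$ be almost optimal, where either $s_i\equiv s$ or $s_i\uparrow s=1$. Then, along a subsequence, there are a generalized minimizer $(A^1,\dots,A^N)$ for the exponent $s$, with $N\le k$, and points $y_i^l$, with $|y_i^l-y_i^{l'}|\to\infty$ for $l\ne l'$, such that
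$$
\Big|A_i\triangle\bigcup_{l=1}^N(A^l+y_i^l)\Big|\to0.
$$
\end{teo}

\begin{remark}
For $F_s=\lam_k^s$, the existence statement is essentially due to Zahl \cite{Z}, who also proves boundedness and regularity results that we do not address. We do not obtain a rate for the convergence of the sets. We also leave open whether $|m(s)-m(t)|\le C|s-t|$ when both exponents are less than one.
\end{remark}

\subsection{Examples}\label{sec.ex}

The choice $\F=-\mu_k$ is a resolvent cost with $\omega(\eta)=\eta$. So the infimum $m_k(s)$ of $\lam_k^s$ satisfies
$$
\Big|\frac1{m_k(s)}-\frac1{m_k(1)}\Big|\le C(1-s),
$$
with $C$ independent of $k$. The function $\Phi(t)=t_k$ satisfies ($\Phi_1$), and sums and products of the first $k$ eigenvalues satisfy ($\Phi_2$).

For $f\in L^2(\R^n)$, the functional $\F(T)=-\langle Tf,f\rangle$ is a resolvent cost with $\omega(\eta)=\eta\|f\|_2^2$. Taking $f=\chi_\Omega$ in a box, we obtain the maximization of the torsional rigidity.

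The next example shows that one cannot take $A^*=A$ in Theorem \ref{teo.comp}, and that some regularity of the box is necessary. Let $n\ge2$ and let $B$ be a ball. Choose a Cantor set $K\subset B$ of Hausdorff dimension $n-2$ with $\cp_1(K)>0$; see \cite[Chapter 5]{AH}. Then $\cp_s(K)=0$ for every $s<1$, and hence
$$
\lam_1^s(B\setminus K)=\lam_1^s(B)\to\lam_1^1(B)<\lam_1^1(B\setminus K).
$$
So the hypothesis $F_s(A)\to F_1(A)$ of \cite{FRS} fails for $\lam_1^s$ on some open sets.

Now take $\Omega=B\setminus K$ and $F_s=\lam_1^s$, and let $B'\subset B$ be a ball of measure $c$. If $c$ is close to $|B|$, then
$$
\limsup_{s\uparrow1}m(s)\le\lam_1^1(B')<\lam_1^1(\Omega)\le m(1).
$$

\section{Proof of Theorem \ref{teo.comp}}

Part (i) is immediate: use $u=R_A^1f$ in \eqref{resolvent} and apply \eqref{holder} and \eqref{poincare}.

The plan for (ii) is as follows. We replace the Dirichlet condition outside $A$ by a bounded potential, and show that this amounts to adding a set of small measure. We then estimate the regularity of the solutions in terms of the energy gained. Finally, we compare them with mollified fractional solutions.

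Let $D=\Omega$ if $\Omega$ is a box, and let $D$ be any ball if $\Omega=\R^n$. In both cases
\begin{equation}\label{density}
|B_r(x)\setminus D|\ge\theta|B_r|\qquad\text{for }x\in\partial D,\ 0<r\le1,
\end{equation}
where $\theta>0$ depends only on $\Omega$. All the constants of this section depend only on $n$, $c$ and $\Omega$. In particular, they do not depend on the ball $D$.

Let $A\subset D$ be measurable with $|A|\le2c$. Put $K=D\setminus A$ and fix $0<\ve\le1/2$. By minimizing a strictly convex functional, we find the unique $w\in H^1_0(D)$ such that
$$
-\Delta w+\ve^{-1}\chi_K\min\{w^+/\ve,1\}=1\quad\text{in }D.
$$
Testing with $w^-$ gives $w\ge0$. Therefore
\begin{equation}\label{eq.w}
-\Delta w+Vw=1\quad\text{in }D,\qquad V:=\frac{\chi_K}{\ve\max\{w,\ve\}},
\end{equation}
and
\begin{equation}\label{boundV}
0\le V\le\ve^{-2}\chi_K,\qquad0\le Vw\le\ve^{-1}\chi_K.
\end{equation}
By elliptic regularity and the strong maximum principle, $w\in C^1(D)$ and $w>0$ in $D$. We call $(w,V)$ the \emph{pair associated with} $(A,\ve)$, and we write $W_\tau=\{w>\tau\}$.

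\begin{lema}\label{lem.w}
There are $C,\beta,\gamma>0$ such that:
\begin{enumerate}
\item[(a)] $|W_\ve\setminus A|\le\ve|W_\ve|$, and hence $|W_\ve|\le|A|/(1-\ve)$;
\item[(b)] $|W_\tau|^{2/n}\le\big(|W_\ve|^{2/n}-\gamma(\tau-\ve)\big)^+$ for $\tau\ge\ve$;
\item[(c)] $w(x)\le C\min\{1,\dist(x,\partial D)^\beta\}$ for $x\in D$.
\end{enumerate}
\end{lema}

\begin{proof}
Test \eqref{eq.w} with $\min\{(w-\ve)^+/\eta,1\}$, drop the nonnegative gradient term and let $\eta\downarrow0$. This gives $\ve^{-1}|K\cap W_\ve|\le|W_\ve|$, which is (a).

Since $-\Delta w\le1$, the function $(w-\ve)^+$ lies below the torsion function of $W_\ve$. By Talenti's theorem \cite{Ta}, the distribution function of the latter is bounded by that of the torsion function $(r^2-|x|^2)/(2n)$ of the ball $B_r$ of measure $|W_\ve|$. This gives (b), with $\gamma=2n|B_1|^{2/n}$. In particular $w\le C$.

The zero extension of $w$ satisfies $-\Delta w\le1$ in $\R^n$. Fix $x_0\in\partial D$ and let $M(r)=\sup_{B_r(x_0)}w$. If $x\in B_{r/4}(x_0)$, then $B_{r/4}(x_0)\subset B_{r/2}(x)\subset B_r(x_0)$. The mean value inequality on $B_{r/2}(x)$ and \eqref{density} give
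$$
M(r/4)\le(1-2^{-n}\theta)M(r)+r^2,\qquad0<r\le1.
$$
Iterating, we obtain (c).
\end{proof}

For $z\in H^1_0(D)$ and $f\in L^2(\R^n)$, set
$$
a_V(z)=\E_1(z)+\int_DVz^2\,dx,\qquad J_V(z)=a_V(z)-2\langle f,z\rangle.
$$
The minimizer of $J_V$ is denoted by $R_Vf$. Thus
\begin{equation}\label{square}
J_V(z)=J_V(R_Vf)+a_V(z-R_Vf).
\end{equation}

Testing \eqref{eq.w} with $z^2/w$ gives the ground state representation for $z\in C_c^\infty(D)$. By density and Fatou's lemma, we deduce
\begin{equation}\label{ground}
a_V(z)\ge\int_D\Big|\nabla z-z\frac{\nabla w}{w}\Big|^2dx+\int_D\frac{z^2}{w}\,dx\qquad\text{for all }z\in H^1_0(D).
\end{equation}
Since $w\le C$, it follows that
\begin{equation}\label{apriori}
\|R_Vf\|_2^2+a_V(R_Vf)\le C\|f\|_2^2.
\end{equation}

The next lemma allows us to return from the potential to a set.

\begin{lema}\label{lem.proj}
Let $\tau>0$ and $u=R_Vf$, and let $P_\tau u$ be the $a_V$-orthogonal projection of $u$ onto $H^1_0(W_\tau)$. Then
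$$
a_V(u-P_\tau u)\le\tau\|f\|_2^2.
$$
Consequently, $R_V\le R^1_{W_\tau}+\tau I$.
\end{lema}

\begin{proof}
The function $P_\tau R_Vf$ solves the Dirichlet problem for $-\Delta+V$ in $W_\tau$. Hence $S=R_V-P_\tau R_V$ is self-adjoint on $L^2(D)$, and $a_V(u-P_\tau u)=\langle Sf,f\rangle$. By the maximum principle, $S$ preserves positivity.

We have $R_V1=w$ and $(-\Delta+V)(w-\tau)\le1$ in $W_\tau$. So $(w-\tau)^+\le P_\tau w$, that is, $S1\le\tau$. It follows that $S$ has norm at most $\tau$ on $L^\infty(D)$. By symmetry the same holds on $L^1(D)$, and by interpolation on $L^2(D)$.

Finally, by \eqref{resolvent} and \eqref{square},
$$
\langle R^1_{W_\tau}f,f\rangle\ge-J_V(P_\tau u)\ge-J_V(u)-\tau\|f\|_2^2=\langle R_Vf,f\rangle-\tau\|f\|_2^2.\qedhere
$$
\end{proof}

We come to the key estimate. In view of \eqref{square}, the quantity $G$ below is the energy gained by passing from $v$ to $u$.

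\begin{prop}\label{prop.reg}
There are $\alpha\in(0,1)$ and $C$ with the following property. Let $u=R_Vf$, let $v\in H^1_0(D)$ vanish a.e. in $K$, and put $G=a_V(u-v)$. Then
$$
\|u\|^2_{H^{1+\alpha}(\R^n)}\le C\Big(\|f\|_2^2+\frac G\ve\Big).
$$
\end{prop}

\begin{proof}
We have $v=0$ and $\nabla v=0$ a.e. in $K$. By the definition of $a_V$, and by \eqref{ground} applied to $u-v$,
\begin{equation}\label{gain}
\int_K|\nabla u|^2\,dx+\int_DVu^2\,dx\le G,\qquad\int_Ku^2\frac{|\nabla w|^2}{w^2}\,dx\le4G.
\end{equation}

\emph{Step 1: a weighted estimate for the Hessian.} Note that $u\in H^2_{\rm loc}(D)$ and $\Delta u=Vu-f$. Let $\zeta$ be Lipschitz and compactly supported in $D$, with $0\le\zeta\le1$ and $|\nabla\zeta|\le\ell$, where $\ell\ge1$. Define the finite quantities
$$
X=\int\zeta^2w|D^2u|^2\,dx,\qquad Y=\int\zeta^2|\nabla w|^2|\nabla u|^2\,dx.
$$
We claim that
\begin{equation}\label{XY}
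X+Y\le C\big(G/\ve+\ell^2\|f\|_2^2\big).
\end{equation}

First test \eqref{eq.w} with $\zeta^2w|\nabla u|^2$. This is allowed because $|\nabla u|^2\in W^{1,1}_{\rm loc}(D)$, while $\nabla w$ and $\Delta w$ are locally bounded. Using $-\Delta w\le1$, $w\le C$ and \eqref{apriori}, we get
\begin{align*}
Y&\le\int\zeta^2w|\nabla u|^2-2\int\zeta w|\nabla u|^2\,\nabla w\cdot\nabla\zeta-2\int\zeta^2w\,\nabla w\cdot D^2u\nabla u\\
&\le C\|f\|_2^2+C\ell\|f\|_2Y^{1/2}+CX^{1/2}Y^{1/2}.
\end{align*}
Hence
\begin{equation}\label{Y}
Y\le C(X+\ell^2\|f\|_2^2).
\end{equation}

Next we use the distributional identity
$$
(\Delta u)^2-|D^2u|^2=\operatorname{div}(\Delta u\nabla u-D^2u\nabla u).
$$
Testing it with $\zeta^2w$, we obtain $X=X_1+X_2+X_3+X_4$, where
\begin{align*}
X_1&=\int\zeta^2w(\Delta u)^2,&X_2&=\int\zeta^2\Delta u\,\nabla w\cdot\nabla u,\\
X_3&=-\frac12\int\zeta^2\nabla w\cdot\nabla|\nabla u|^2,&X_4&=2\int\zeta w\,\nabla\zeta\cdot(\Delta u\nabla u-D^2u\nabla u).
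\end{align*}
By \eqref{boundV} and \eqref{gain},
\begin{align*}
X_1&\le2\int(Vw)Vu^2+2\int wf^2\le\frac{2G}\ve+C\|f\|_2^2,\\
X_2&\le\frac1\ve\int_K\frac{|u||\nabla w|}{w}|\nabla u|+\|f\|_2Y^{1/2}\le\frac{2G}\ve+\|f\|_2Y^{1/2}.
\end{align*}
In $X_3$ we integrate by parts and use $\Delta w=Vw-1\le\ve^{-1}\chi_K$. This gives
$$
X_3=\frac12\int\zeta^2\Delta w|\nabla u|^2+\int\zeta|\nabla u|^2\,\nabla\zeta\cdot\nabla w\le\frac G{2\ve}+C\ell\|f\|_2Y^{1/2}.
$$
Finally, $X_4\le C\ell\|f\|_2X^{1/2}$. Adding these bounds, and using \eqref{Y} and Young's inequality, we obtain \eqref{XY}.

\emph{Step 2: interpolation.} Put $\Theta=\|f\|_2^2+G/\ve$ and let $0<\tau\le1$. By Lemma \ref{lem.w}(c), $\dist(W_\tau,\partial D)\ge(\tau/C)^{1/\beta}$. So we can choose $\zeta=1$ on $W_\tau$, with $\ell\le C\tau^{-1/\beta}$.

Consider the vector field
$$
Z=\min\{(w/\tau-1)^+,1\}\,\nabla u.
$$
It belongs to $H^1(\R^n;\R^n)$ and, by \eqref{XY},
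$$
\|DZ\|_2^2\le\frac{2X}\tau+\frac{2Y}{\tau^2}\le C\tau^{-2-2/\beta}\,\Theta.
$$
On the other hand, $\nabla P_{2\tau}u=0$ a.e. in $\{w\le2\tau\}$. So Lemma \ref{lem.proj} gives
$$
\|\nabla u-Z\|_2^2\le\int_{\{w\le2\tau\}}|\nabla u|^2\,dx\le a_V(u-P_{2\tau}u)\le2\tau\Theta.
$$
By Plancherel's theorem, for every $r\ge1$,
$$
\int_{|\xi|>r}|\xi|^2|\hat u|^2\,d\xi\le C\big(\tau+r^{-2}\tau^{-2-2/\beta}\big)\Theta.
$$
Choose $\alpha=\beta/(6\beta+4)$ and $\tau=r^{-4\alpha}$. Then the right hand side is at most $Cr^{-4\alpha}\Theta$. Summing over dyadic shells and using \eqref{apriori}, we conclude the proof.
\end{proof}

We now describe the mollification. Fix $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$. Write $\rho_h=h^{-n}\rho(\cdot/h)$ and $\tilde\rho(\xi)=\int\rho(x)e^{-ix\cdot\xi}\,dx$.

If $\Omega$ is a box, the uniform cone property and a partition of unity provide a smooth, compactly supported vector field $e$ such that $B_{2t}(x+te(x))\subset\Omega$ for all $x\in\overline\Omega$ and all small $t>0$. For small $h$, the map $\Psi_h(x)=x+he(x)$ is then a diffeomorphism of $\R^n$ with
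$$
\Psi_h(\overline\Omega+\overline B_h)\subset\Omega,\qquad\|\Psi_h-{\rm id}\|_{C^2}\le Ch.
$$
If $\Omega=\R^n$, we take $\Psi_h={\rm id}$. Composition with $\Psi_h$ is bounded on $H^1$ and $H^2$ uniformly in $h$, and therefore also on $H^{1+\alpha}$.

\begin{lema}\label{lem.moll}
There is $h_0>0$ with the following property. Let $\delta=1-s\in(0,1/4]$ and $\delta^6\le h\le h_0$. Let $u\in H^s_0(\Omega)$ satisfy $\|u\|_2^2+\E_s(u)\le M$. Put
$$
u_h=u*\rho_h,\qquad v=u_h\circ\Psi_h^{-1},\qquad b_h(\xi)=|\xi|^{2\delta}|\tilde\rho(h\xi)|^2,
$$
so that $\E_1(u_h)=\int b_h|\xi|^{2s}|\hat u|^2\,d\xi$. Then
\begin{equation}\label{b}
\begin{gathered}
b_h\le\min\{|\xi|^{2\delta},\,1+C\delta|\log\delta|\}\quad\text{in }\R^n,\\
b_h\le\frac C{h|\xi|}\quad\text{if }|\xi|\ge h^{-1},\qquad b_h\le1\quad\text{if }|\xi|\ge h^{-2}.
\end{gathered}
\end{equation}
Moreover, $v\in H^1_0(\Omega)$ and
\begin{equation}\label{v}
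\E_1(u_h)\le CM,\qquad\E_1(v)\le\E_1(u_h)+CMh,\qquad\|v-u\|_2^2\le CMh.
\end{equation}
\end{lema}

\begin{proof}
We have $|\tilde\rho(\xi)|\le\min\{1,C/|\xi|\}$ and $h^{-4\delta}\le\delta^{-24\delta}\le1+C\delta|\log\delta|$. For $h|\xi|\ge1$ this gives
$$
b_h\le Ch^{-2\delta}(h|\xi|)^{2\delta-2}\le\frac C{h|\xi|}.
$$
So $b_h\le Ch\le1$ for $|\xi|\ge h^{-2}$, while $b_h\le|\xi|^{2\delta}\le h^{-4\delta}$ for the remaining $\xi$. This proves \eqref{b} and the first bound in \eqref{v}. The second follows by a change of variables.

For the third, $|1-\tilde\rho(\xi)|\le2|\xi|^s$ implies $\|u_h-u\|_2^2\le4h^{2s}M$. Also, $\|v-u_h\|_2\le Ch\|\nabla u_h\|_2$. Finally, when $\Omega$ is a box, $v$ has compact support in $\Omega$ by the choice of $\Psi_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo.comp}(ii)]
Put $\delta=1-s$. We may assume that $\delta\le\delta_0$ for a small constant $\delta_0$, since otherwise $A^*=\emptyset$ works by \eqref{poincare}.

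If $\Omega=\R^n$, we may also assume that $A$ is bounded. Indeed, $R^s_{A\cap B_r}$ is the composition of the compact map $R_A^s\colon L^2\to H^s_0(A)$ with the $\E_s$-orthogonal projection onto $H_0^s(A\cap B_r)$. These projections converge strongly to the identity, so $R^s_{A\cap B_r}\to R^s_A$ in norm as $r\to\infty$. We then choose the ball $D$ so that it contains $\overline A+\overline B_1$.

\emph{Step 1: construction of $A^*$.} Let $(w_1,V_1)$ be the pair associated with $(A,\delta)$, and put $U=\{w_1>\delta\}$. By Lemma \ref{lem.w}(a), $|U|\le|A|/(1-\delta)\le2c$. Let $(w_2,V_2)$ be the pair associated with $(U,\delta)$. Applying Lemma \ref{lem.w}(a) again,
$$
|\{w_2>\delta\}|\le\frac{|A|}{(1-\delta)^2},\qquad|\{w_2>\delta\}\setminus A|\le C\delta.
$$
By Lemma \ref{lem.w}(b), there is a constant $C_1\ge1$ such that $A^*=\{w_2>C_1\delta\}$ satisfies $|A^*|\le|A|$. By Lemma \ref{lem.proj}, $R_{V_2}\le R^1_{A^*}+C_1\delta I$. It remains to prove that
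\begin{equation}\label{goal}
\langle R_A^sf,f\rangle\le\langle R_{V_2}f,f\rangle+C\delta\qquad\text{whenever }\|f\|_2=1.
\end{equation}

\emph{Step 2: the loss.} Let $u=R_A^sf$ and $h=\delta^3$. Let $u_h$ and $v\in H^1_0(D)$ be as in Lemma \ref{lem.moll}; by \eqref{poincare} we can take $M=C$. Define
$$
Q(z)=\int_{1<|\xi|<h^{-2}}|\xi|^2\log|\xi|\,|\hat z|^2\,d\xi.
$$
By \eqref{b}, $b_h\le1$ outside the region $\{1<|\xi|<h^{-2}\}$. Inside it,
$$
(b_h-1)|\xi|^{2s}\le(1-|\xi|^{-2\delta})|\xi|^2|\tilde\rho(h\xi)|^2\le2\delta\log|\xi|\,|\xi|^2|\tilde\rho(h\xi)|^2.
$$
Thus $\E_1(u_h)\le\E_s(u)+2\delta Q(u_h)$.

Since $u=0$ a.e. outside $A$, \eqref{boundV} and \eqref{v} give $\int V_1v^2\le\delta^{-2}\|v-u\|_2^2\le C\delta$. Using \eqref{v} once more, we obtain
\begin{equation}\label{loss}
J_{V_1}(v)\le-\langle R_A^sf,f\rangle+2\delta Q(u_h)+C\delta.
\end{equation}

\emph{Step 3: the gain.} Let $u_1=R_{V_1}f$ and $u_2=R_{V_2}f$. Let $v_1$ be the $a_{V_1}$-orthogonal projection of $u_1$ onto $H^1_0(U)$, and put
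$$
G_1=a_{V_1}(u_1-v),\qquad G_2=a_{V_2}(u_2-v_1).
$$
Lemma \ref{lem.proj} gives $a_{V_1}(u_1-v_1)\le\delta$. Since $V_2v_1=0$, we have $J_{V_2}(v_1)\le J_{V_1}(v_1)$. Applying \eqref{square} three times, we get
\begin{equation}\label{chain}
\begin{aligned}
-\langle R_{V_2}f,f\rangle&=J_{V_2}(v_1)-G_2\le J_{V_1}(u_1)+\delta-G_2\\
&=J_{V_1}(v)-G_1-G_2+\delta.
\end{aligned}
\end{equation}
The triangle inequality and Proposition \ref{prop.reg} (applied to the set $U$ and the function $v_1$) give, respectively,
\begin{equation}\label{close}
\E_1(v-u_2)\le3(G_1+G_2+\delta),\qquad\|u_2\|^2_{H^{1+\alpha}}\le C(1+G_2/\delta).
\end{equation}

\emph{Step 4: the gain absorbs the loss.} For every $\kappa>0$ we have
$$
Q(z)\le\kappa\|z\|^2_{H^{1+\alpha}}+C_\kappa\E_1(z),\qquad Q(z)\le6|\log\delta|\,\E_1(z).
$$
Write $u_h=u_2\circ\Psi_h+(v-u_2)\circ\Psi_h$. We apply the first bound to the first term and the second bound to the second term. By \eqref{close} and \eqref{apriori},
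$$
2\delta Q(u_h)\le C\kappa(\delta+G_2)+CC_\kappa\delta+C\delta|\log\delta|(G_1+G_2+\delta),
$$
where $C$ does not depend on $\kappa$. Fix $\kappa=1/(2C)$, and take $\delta_0$ so small that $C\delta|\log\delta|\le1/2$. Then
$$
2\delta Q(u_h)\le G_1+G_2+C'\delta.
$$
Together with \eqref{loss} and \eqref{chain}, this proves \eqref{goal}.
\end{proof}

\section{Proof of Theorems \ref{teo.rate} and \ref{teo.sum}}

In this section $\delta=1-s$, and constants may also depend on $k$ and $\Phi$.

\begin{proof}[Proof of Theorem \ref{teo.rate}]
For a resolvent cost, Theorem \ref{teo.comp} gives $F_s(A)\le F_1(A)+\omega(C\delta)$ for $A\in\A_1^c(\Omega)$, and $F_1(A^*)\le F_s(A)+\omega(C\delta)$ for $A\in\A_s^c(\Omega)$. Taking infima proves (i).

For (ii), fix a ball $B\subset\Omega$ with $|B|\le c$, and let $\Lambda_0=\lam_k^1(B)$. By \eqref{poincare} and \eqref{chensong}, $m$ is bounded on $(0,1]$, so we may assume that $\delta$ is small. We claim that for each admissible $A\in\A_s^c(\Omega)$ there is an open set $A'\in\A_1^c(\Omega)$ with
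\begin{equation}\label{Aprime}
\lam_k^1(A')\le\Lambda:=2(1+4/n)^{k-1}\Lambda_0,\qquad\lam_j^1(A')\le\lam_j^s(A)+C\delta\quad(j\le k).
\end{equation}

If $\lam_1^s(A)\ge\Lambda_0$, take $A'=B$. Otherwise take $A'=A^*$, so that
$$
1/\lam_j^s(A)\le1/\lam_j^1(A')+C\delta\qquad\text{for all }j.
$$
For small $\delta$ this gives $\lam_1^1(A')\le2\Lambda_0$. The Payne--P\'olya--Weinberger inequality $\lam^1_{j+1}\le(1+4/n)\lam_j^1$, valid on every bounded open set \cite{PPW,Th}, then gives $\lam_k^1(A')\le\Lambda$. Finally,
$$
\lam_j^s(A)\ge\frac{\lam_j^1(A')}{1+C\delta\lam_j^1(A')}\ge\lam_j^1(A')-C\Lambda^2\delta,
$$
and the claim follows.

Let $\omega$ be the modulus of continuity of $\Phi$ on $[\lam_*/2,\Lambda+1]^k$, for the maximum norm. By \eqref{Aprime} and monotonicity, $F_1(A')\le F_s(A)+\omega(C\delta)$. Hence $m(1)\le m(s)+\omega(C\delta)$.

Conversely, apply \eqref{Aprime} to a set $A\in\A_1^c(\Omega)$, use \eqref{chensong} and let $s\uparrow1$. This shows that $m(1)$ is the infimum of $F_1$ over the sets with $\lam_k^1\le\Lambda$. On these sets \eqref{chensong} gives $F_s\le F_1+\omega(\delta)$. Hence $m(s)\le m(1)+\omega(\delta)$, and (ii) is proved.

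For (iii), \eqref{chensong} gives $m(s)\le m(1)^s$. Therefore
$$
m(1)-m(s)\ge m(1)^s\big(m(1)^\delta-1\big)\ge\delta\log m(1).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo.sum}]
Recall that $\sum_{j\le k}\lam_j^s(A)$ is the minimum of $\sum_j\E_s(u_j)$ over the orthonormal systems in $H_0^s(A)$. So every $u\in\mathcal O$ satisfies $m(s)\le\sum_j\E_s(u_j)$. As $\delta\downarrow0$, the quotient $(|\xi|^2-|\xi|^{2s})/\delta$ increases to $|\xi|^2\log(|\xi|^2)$, and it is bounded below. By monotone convergence and Theorem \ref{teo.rate},
\begin{equation}\label{lower}
\sup_{\mathcal O}L\le\liminf_{s\uparrow1}\frac{m(1)-m(s)}\delta<\infty.
\end{equation}

For the converse, let $A_s$ be a minimizer; it exists by \cite[Theorem 2.5]{FRS}, or by Lemma \ref{lem.comp} below. Let $u^s=(u_1^s,\dots,u_k^s)$ be its first orthonormal eigenfunctions, and put
$$
d\nu_s=\sum_j|\xi|^{2s}|\hat u_j^s|^2\,d\xi.
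$$
The total mass of $\nu_s$ is $m(s)$. We claim that, for a small constant $h_1$ and all $\delta^6\le h\le h_1$,
\begin{equation}\label{compare}
m(1)-m(s)\le\int(b_h-1)\,d\nu_s+Ch^{1/3}.
\end{equation}

Indeed, let $v_j=(u_j^s*\rho_h)\circ\Psi_h^{-1}$, and let $(w,V)$ be the pair associated with $(A_s,\ve)$, where $\ve=h^{1/3}$. By \eqref{v} and \eqref{boundV}, the Gram matrix of the $v_j$ is $I+O(h^{1/2})$, and $\int Vv_j^2\le Ch^{1/3}$. Hence the first $k$ eigenvalues of $-\Delta+V$ in $\Omega$ have sum at most $\int b_h\,d\nu_s+Ch^{1/3}$. In particular they are bounded.

By Lemma \ref{lem.w}, $|W_\tau|\le c$ for some $\tau\le C\ve$. By Lemma \ref{lem.proj}, the first $k$ eigenvalues of $W_\tau$ exceed those of $-\Delta+V$ by at most $C\ve$. This proves \eqref{compare}.

The left hand side of \eqref{compare} is at least $-k\delta$, by \eqref{chensong}. By \eqref{b}, we have $b_h-1\le C\delta|\log\delta|$ everywhere, and $b_h-1\le-1/2$ for $|\xi|\ge C/h$. Letting $h$ vary in \eqref{compare}, we deduce
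\begin{equation}\label{tail}
\nu_s(\{|\xi|>r\})\le C\big(r^{-1/3}+\delta|\log\delta|\big)\qquad\text{for all }r\ge1.
\end{equation}
Here the range $r>C\delta^{-6}$ follows by monotonicity, and bounded $r$ are covered by the bound on the total mass.

Now take $h=\delta^6$ in \eqref{compare}. By \eqref{b},
$$
\frac{m(1)-m(s)}\delta\le\int_{|\xi|<\delta^{-12}}\frac{|\xi|^{2\delta}-1}\delta\,d\nu_s+C\delta.
$$
Fix $r\ge2$. In the region $r<|\xi|<\delta^{-12}$ the integrand is at most $C\log|\xi|$. By \eqref{tail}, this region contributes at most $C(r^{-1/3}\log r+\delta|\log\delta|^2)$.

The family $\{u^s\}_{s\ge1/2}$ is precompact in $L^2(\Omega)$. Let $u^s\to u$ along a sequence $s\uparrow1$. Then $u$ is orthonormal. By Fatou's lemma, $|\{u\ne0\}|\le c$ and $\sum_j\E_1(u_j)\le\lim m(s)=m(1)$. Hence $u\in\mathcal O$.

Along this sequence, the integral over $\{|\xi|\le r\}$ converges to the corresponding part of $L(u)$. Letting $r\to\infty$, we conclude that
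$$
\limsup\frac{m(1)-m(s)}\delta\le L(u).
$$
Together with \eqref{lower}, this proves both statements.
\end{proof}

\section{Proof of Theorems \ref{teo.box} and \ref{teo.space}}

We begin with a compactness lemma in the spirit of \cite{Li,B00,PS}, in which the exponent is allowed to vary.

\begin{lema}\label{lem.comp}
Let $s_i\to s\in(0,1]$ and $A_i\in\A_{s_i}^c(\Omega)$, and assume that $\lam_1^{s_i}(A_i)$ is bounded. Along a subsequence, there are a generalized set $\mathbf A=(A^1,\dots,A^N)$, with $N\le k$ and $|\mathbf A|\le c$, and points $y_i^l$, with $|y_i^l-y_i^{l'}|\to\infty$ for $l\ne l'$, such that
$$
\lam_j^s(\mathbf A)\le\liminf_{i\to\infty}\lam_j^{s_i}(A_i)\quad(j\le k),\qquad|A^l\setminus(A_i-y_i^l)|\to0.
$$
Consequently, $F_s(\mathbf A)\le\liminf F_{s_i}(A_i)$ for every spectral cost. If $\Omega$ is a box, we can take $N=1$, $y_i^1=0$ and $A^1\subset\Omega$.
\end{lema}

\begin{proof}
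We may assume that $\lam_j^{s_i}(A_i)$ has a limit for each $j\le k$, and that this limit is finite exactly for $j\le k'$. Let $u_i=(u_{i,1},\dots,u_{i,k'})$ be the corresponding orthonormal eigenfunctions. They are bounded in $H^\sigma(\R^n)$ with $\sigma=s/2$.

Choose distinct unit lattice cubes $Q_i^1,Q_i^2,\dots$, each maximizing $|A_i\cap Q|$ among the cubes not yet chosen. A cube $Q$ different from the first $r$ satisfies $|A_i\cap Q|\le c/r$. Take $p>2$ such that $H^\sigma(Q)\subset L^p(Q)$. Summing H\"older's and Sobolev's inequalities over these cubes, we get
\begin{equation}\label{tight}
\int_{\R^n\setminus(Q_i^1\cup\dots\cup Q_i^r)}|u_i|^2\,dx\le C(c/r)^{1-2/p}.
\end{equation}

Along a diagonal subsequence, the distance between $Q_i^r$ and $Q_i^{r'}$ either stays bounded or diverges, for each pair $r,r'$. Boundedness is an equivalence relation on the indices. For each class $l$, let $y_i^l$ be the center of its first cube. In a box we simply use the single sequence $y_i^1=0$. We may assume that $u_i(\cdot+y_i^l)\to u^l$ weakly in $L^2$, strongly in $L^2_{\rm loc}$ and a.e.

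Fix $a\in\R^{k'}$, and put $v_i=a\cdot u_i$ and $v^l=a\cdot u^l$. By \eqref{tight}, $\sum_l\|v^l\|_2^2=|a|^2$. Given finitely many $\vp^l\in C_c^\infty(\R^n)$, let $\vp_i=\sum_l\vp^l(\cdot-y_i^l)$. Then
\begin{align*}
\E_{s_i}(v_i)&\ge2\langle v_i,(-\Delta)^{s_i}\vp_i\rangle-\E_{s_i}(\vp_i)\\
&\longrightarrow\sum_l\big(2\langle v^l,(-\Delta)^s\vp^l\rangle-\E_s(\vp^l)\big).
\end{align*}
Here we used that $(-\Delta)^{s_i}\vp^l\to(-\Delta)^s\vp^l$ in $L^2$, and that the cross terms vanish in the limit by the Riemann--Lebesgue lemma. Taking the supremum over the $\vp^l$, we find that $v^l\in H^s(\R^n)$ and
$$
\sum_l\E_s(v^l)\le\liminf_{i\to\infty}\E_{s_i}(v_i).
$$

Let $A^l=\{u^l\ne0\}$, discarding those $l$ for which $u^l=0$. The a.e. convergence gives $|(A^l\cap B_r)\setminus(A_i-y_i^l)|\to0$ for every $r$. Hence $\sum_l|A^l|\le c$, and $|A^l\setminus(A_i-y_i^l)|\to0$.

By \eqref{poincare} and scaling, $\lam_1^s(A^l)\to\infty$ when $|A^l|\to0$. So the direct sum of the Dirichlet operators on the $A^l$ has discrete spectrum. The min--max principle gives the desired inequality for $j\le k'$, and for $j>k'$ it is trivial. We keep only the components, at most $k$, which carry the first $k$ eigenvalues.

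The inequality for the costs follows from the continuity and monotonicity of $\Phi$, since $\min\{\lam_j^{s_i}(A_i),\lam_j^s(\mathbf A)\}\to\lam_j^s(\mathbf A)$.
\end{proof}

\begin{remark}\label{rem.bounded}
Let $\{A_i\}$ be almost optimal, with $s_i\equiv s$ or $s_i\uparrow s=1$. Then $F_{s_i}(A_i)\to m(s)$, by Theorem \ref{teo.rate}. Suppose that $\lam_1^{s_i}(A_i)$ is unbounded. Then every admissible ball $B$ satisfies
$$
m(s)\ge\Phi(\lam_1^s(B)+1,\dots,\lam_k^s(B)+1)\ge F_s(B).
$$
So $B$ is a minimizer. Under ($\Phi_1$) the last inequality is strict, and this case cannot occur.
\end{remark}

\begin{proof}[Proof of Theorem \ref{teo.space}]
Let $\mathbf A$ be a generalized set with $|\mathbf A|\le c$. Intersect its components with a large ball, and translate them far apart. The truncation changes the first $k$ eigenvalues arbitrarily little, and the cross terms of $\E_s$ between translated eigenfunctions tend to zero. By the min--max principle, for each $\eta>0$ we obtain $A\in\A_s^c(\R^n)$ with $\lam_j^s(A)\le\lam_j^s(\mathbf A)+\eta$ for $j\le k$. Thus $F_s(\mathbf A)\ge m(s)$. Lemma \ref{lem.comp} and Remark \ref{rem.bounded}, applied to a minimizing sequence, show that equality is attained with $N\le k$.

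Assume now ($\Phi_1$). The generalized set $\mathbf A$ which Lemma \ref{lem.comp} associates with an almost optimal sequence is a minimizer. It has measure $c$, since otherwise a dilation would lower all its eigenvalues. The union of the sets $A^l+y_i^l$ therefore has measure $c-o(1)$, and it is contained in $A_i$ up to a set of measure $o(1)$. Since $|A_i|\le c$, the theorem follows.
\end{proof}

In a box, dilations must be replaced by a different argument.

\begin{lema}\label{lem.sat}
Let $\Omega$ be a box and assume {\rm($\Phi_1$)}. Then every minimizer for $s=1$ has measure $c$.
\end{lema}

\begin{proof}
Let $0<|A|<c$. It suffices to find an admissible set whose first $k$ eigenvalues are all smaller than those of $A$. If $n=1$, an interval of length $c$ will do, as one sees by placing the components of $A$ side by side.

Let $n\ge2$. Take a connected finite union $P\subset\Omega$ of closed cubes from a fine grid, with $|\Omega\setminus P|$ small. Let $U\subset\Omega$ be a connected open set which contains the boundaries of these cubes and satisfies
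$$
|U|\le c-|A|,\qquad|U\setminus A|>0.
$$
For instance, take a thin neighborhood of the boundaries and connect it to a small ball around a density point of $P\setminus A$.

A function $v\in H^1_0(\Omega)$ vanishing in $U$ splits into its restrictions to the cubes and to $\Omega\setminus P$, and all these sets have small measure. By the Faber--Krahn inequality, we can choose $P$ so that $\E_1(v)>\lam_k^1(A)\|v\|_2^2$ for every such $v\ne0$.

Suppose that $\lam_j^1(A\cup U)=\lam_j^1(A)$ for some $j\le k$. Choose $v\ne0$ in the span of the first $j$ eigenfunctions of $A$, orthogonal to the first $j-1$ eigenfunctions of $A\cup U$. Then $v$ is an eigenfunction of $A\cup U$ with eigenvalue $\lam_j^1(A)$, and so it is analytic in $U$. It vanishes a.e. in $U\setminus A$, and hence in all of $U$. This contradicts the choice of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo.box}]
By Lemma \ref{lem.comp} and Remark \ref{rem.bounded}, along a subsequence there is a minimizer $A$ for $s=1$ with $|A\setminus A_i|\to0$. By Lemma \ref{lem.sat}, $|A|=c\ge|A_i|$. Hence $|A_i\triangle A|\to0$.

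Assume now ($\Phi_2$). After adding to $A$ a set of measure zero, we may suppose that
$$
H^1_0(A)=\{u\in H^1(\R^n)\colon u=0\text{ a.e. outside }A\}.
$$
It suffices to take the union of the sets $\{v\ne0\}$, with $v$ ranging over a countable dense subset of the space on the right. The eigenvalues do not increase, so $A$ is still a minimizer. Put $T=R_A^1$.

The operators $R_{A_i}^{s_i}$ are self-adjoint and map the unit ball of $L^2(\Omega)$ into a fixed compact set. Hence they are precompact in operator norm. Let $S$ be a limit point. We must show that $S=T$.

By Lemma \ref{lem.comp}, $\mu_j(S)\le\mu_j(T)$ for $j\le k$. Since $F_{s_i}(A_i)\to F_1(A)$, condition ($\Phi_2$) forces
\begin{equation}\label{equal}
\mu_j(S)=\mu_j(T)\qquad\text{for }j\le k.
\end{equation}

Let $f\ge0$. As in \cite[Section 3]{FRS}, the function $u_i=R^{s_i}_{A_i}f\ge0$ minimizes $\E_{s_i}(u)-2\langle f,u\rangle$ among all $u\in H^{s_i}(\R^n)$ with $u\le0$ quasi everywhere outside $A_i$, because taking the positive part lowers this functional. Hence $(-\Delta)^{s_i}u_i\le f$ in $\R^n$.

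The limit $Sf$ belongs to $H^1(\R^n)$ and vanishes a.e. outside $A$, so it lies in $H^1_0(A)$. It also satisfies $-\Delta Sf\le f$ in $\R^n$. Testing with $(Sf-Tf)^+$, we obtain
\begin{equation}\label{domination}
0\le Sf\le Tf\qquad\text{for all }f\ge0.
\end{equation}
In particular, we may regard $S$ and $T$ as operators on $L^2(A)$.

Let $Z\subset A$ be the essential union of the sets $\{\vp>0\}$, where $\vp\ge0$ ranges over the common eigenfunctions of $S$ and $T$ with the same eigenvalue. For such a $\vp$, the functions dominated by a multiple of $\vp$ are dense in $L^2(\{\vp>0\})$. By \eqref{domination}, they are annihilated by $T-S$, and $T$ maps them to functions of the same kind. Therefore $L^2(Z)$ is invariant under both operators, and $S=T$ on it. By symmetry, $L^2(A\setminus Z)$ is invariant too.

Suppose that $|A\setminus Z|>0$, and let $t$ be the norm of $T$ on $L^2(A\setminus Z)$. We have $t>0$ by \eqref{resolvent}, since $H^1_0(A)$ contains a function which is positive a.e. in $A$.

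The norm of $S$ on $L^2(A\setminus Z)$ is less than $t$. Otherwise, by \eqref{domination}, it would equal $t$, and $S$ would have a nonnegative eigenfunction $\vp$ in this space with eigenvalue $t$. Then $\langle T\vp,\vp\rangle\ge t\|\vp\|_2^2$, so that $T\vp=t\vp$. This contradicts the definition of $Z$.

Let $q$ be the number of eigenvalues of $T$ on $L^2(Z)$ which are at least $t$. If $q<k$, then $\mu_{q+1}(S)<t\le\mu_{q+1}(T)$, which contradicts \eqref{equal}. If $q\ge k$, the first $k$ eigenfunctions of $A$ can be chosen to vanish a.e. outside $Z$. The set where they do not all vanish is then a minimizer of measure at most $|Z|<c$, which contradicts Lemma \ref{lem.sat}.

Hence $|A\setminus Z|=0$, and $S=T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams and L. I. Hedberg, \emph{Function spaces and potential theory}, Springer, Berlin, 1996.

\bibitem{BP} L. Brasco and E. Parini, \emph{The second eigenvalue of the fractional $p$-Laplacian}, Adv. Calc. Var. \textbf{9} (2016), 323--355.

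\bibitem{BPS} L. Brasco, E. Parini and M. Squassina, \emph{Stability of variational eigenvalues for the fractional $p$-Laplacian}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 1813--1845.

\bibitem{B00} D. Bucur, \emph{Uniform concentration-compactness for Sobolev spaces on variable domains}, J. Differential Equations \textbf{162} (2000), 427--450.

\bibitem{B12} D. Bucur, \emph{Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian}, Arch. Ration. Mech. Anal. \textbf{206} (2012), 1073--1083.

\bibitem{BM} D. Bucur and D. Mazzoleni, \emph{A surgery result for the spectrum of the Dirichlet Laplacian}, SIAM J. Math. Anal. \textbf{47} (2015), 4451--4466.

\bibitem{BdT} L. Bungert and F. del Teso, \emph{Convergence rates of the fractional to the local Dirichlet problem}, arXiv:2408.03299.

\bibitem{BDM} G. Buttazzo and G. Dal Maso, \emph{An existence result for a class of shape optimization problems}, Arch. Rational Mech. Anal. \textbf{122} (1993), 183--195.

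\bibitem{CD} I. Ceresa Dussel, \emph{Shape optimization problems involving nonlocal and nonlinear operators}, arXiv:2406.08579.

\bibitem{CS} Z.-Q. Chen and R. Song, \emph{Two-sided eigenvalue estimates for subordinate processes in domains}, J. Funct. Anal. \textbf{226} (2005), 90--113.

\bibitem{FRS} J. Fern\'andez Bonder, A. Ritorto and A. M. Salort, \emph{Shape optimization problems for nonlocal operators}, arXiv:1612.08717. Theorem numbers refer to the version of December 2016.

\bibitem{GS} B. Gustafsson and M. Sakai, \emph{Properties of some balayage operators, with applications to quadrature domains and moving boundary problems}, Nonlinear Anal. \textbf{22} (1994), 1221--1245.

\bibitem{JSW} S. Jarohs, A. Salda\~na and T. Weth, \emph{Differentiability of the nonlocal-to-local transition in fractional Poisson problems}, arXiv:2311.18476.

\bibitem{KL} D. Kriventsov and F. Lin, \emph{Regularity for shape optimizers: the degenerate case}, Comm. Pure Appl. Math. \textbf{72} (2019), 1678--1721.

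\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{MP} D. Mazzoleni and A. Pratelli, \emph{Existence of minimizers for spectral problems}, J. Math. Pures Appl. \textbf{100} (2013), 433--453.

\bibitem{PS} E. Parini and A. Salort, \emph{Compactness and dichotomy in nonlocal shape optimization}, arXiv:1806.01165.

\bibitem{PPW} L. E. Payne, G. P\'olya and H. F. Weinberger, \emph{On the ratio of consecutive eigenvalues}, J. Math. and Phys. \textbf{35} (1956), 289--298.

\bibitem{Ri} A. Ritorto, \emph{Optimal partition problems for the fractional Laplacian}, arXiv:1703.05642.

\bibitem{Ta} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 697--718.

\bibitem{Th} C. J. Thompson, \emph{On the ratio of consecutive eigenvalues in $N$-dimensions}, Stud. Appl. Math. \textbf{48} (1969), 281--283.

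\bibitem{To} G. Tortone, \emph{Regularity of shape optimizers for some spectral fractional problems}, arXiv:2104.12095.

\bibitem{Z} A. Zahl, \emph{Minimizing eigenvalues of the fractional Laplacian}, arXiv:2504.09840.

\end{thebibliography}

\end{document}
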